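\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\title{Optimistic Policy Gradient with a Single Controller:\\
A Short Proof by a Change of Inner Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
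\maketitle

\begin{abstract}
Few classes of multi-player Markov games are known in which policy gradient
methods reach a stationary Nash equilibrium (NE). Anagnostides, Panageas, Farina
and Sandholm proved that an \emph{optimistic} method finds an $\epsilon$-NE in
$O(1/\epsilon^2)$ iterations when one player controls the transitions and the
players' regrets always have a nonnegative sum. We give a short, self-contained
proof of their theorem. In an inner product that depends on the deviation, the
total gain from deviating is exactly a linearized regret, while the algorithm is
unchanged. The theorem then follows from a single inequality, applied once to a
fixed deviation and once to the best responses. The bound we obtain does not
involve the smallest initial probability of a state. We also show that the regret
hypothesis cannot be replaced by \emph{equilibrium collapse}, as the informal
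version of the theorem asserts, unless $\PPAD$ is solvable in polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a Markov game~\citep{Shapley53}, the players' actions determine both their
rewards and the state in which they will meet next. Stationary Nash equilibria of
such games are hard to compute in general~\citep{Daskalakis23,Jin23}. It is
therefore natural to ask which structure allows a simple learning rule, such as
policy gradient, to find one.

The usual route to such a guarantee is the \emph{Minty property} of the gradient
field, which already fails in two-player zero-sum games with a single
controller~\citep{Daskalakis20}. \citet{APFS24}, henceforth APFS, overcame this
obstacle by dividing the controller's gradient by its state visitation measure and
analyzing optimistic gradient descent through weighted regrets. Their proof combines a
regret bound for each player and state, a lemma that turns small movement into
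stationarity, and a gradient dominance lemma that turns stationarity into
equilibrium. It also needs the policy gradient and value difference formulas, a
smoothness bound, and a Lipschitz bound for the reciprocal visitation measure.
Our aim is to reach the same theorem with less.

\subsection{Our results}

We reprove the main theorem of APFS (Theorem~4.7 in the arXiv version, whose
numbering we use), for the same algorithm and under the same hypotheses.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
In a single-controller Markov game in which the sum of the players' regrets is
always nonnegative, optimistic policy gradient finds a stationary $\epsilon$-Nash
equilibrium in $\mathrm{poly}(|\cG|)/\epsilon^2$ iterations.
\end{theorem}

The algorithm, and the idea of weighting the controller's states by the visitation
measure of its deviation, are due to APFS. We shorten the argument in three ways.

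First, we move the weights into the inner product, which leaves the iterates
unchanged. The gain from \emph{any} deviation is then one inner product
(Lemma~\ref{lem:identity}), and no regrets of individual players or states appear.
Second, we use the resulting inequality for the dynamics twice
(Theorem~\ref{thm:vi}). With a fixed deviation it shows that the iterates move
little, and with the best responses it bounds the Nash gap itself. The
stationarity and gradient dominance lemmas thus disappear. Third, we work directly
with the rescaled gradient, in which the reciprocal visitation measure has
cancelled, so one Lipschitz estimate suffices (Lemma~\ref{lem:lip}). These three
statements are proved from first principles in Appendix~\ref{app:proofs}.

Two points about the original statement deserve mention. Its bound is written in
terms of $1/\|\rho\|_\infty$, where $\rho$ is the initial distribution, whereas its
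proof needs $1/\min_s\rho(s)$. Our bound involves neither, so it gives the theorem
under both readings. Also, the informal version (Theorem~1.1 of APFS) assumes
equilibrium collapse in place of the regret hypothesis. We do not prove that
version: Proposition~\ref{prop:collapse} shows that it would solve $\PPAD$ in
polynomial time. This last result plays no role in our proof.

\section{Preliminaries on Markov Games}
\label{sec:prelim}

\paragraph{Notation} Inequalities, absolute values, ratios and squares of vectors are
taken entrywise. Measures on states are row vectors, and functions of the state are
column vectors. We write $\ip{\cdot}{\cdot}$ for the Euclidean inner product.

\paragraph{Markov games} A game $\cG$ has $n\ge2$ players (for $n=1$, see
Remark~\ref{rem:one}), a finite state space $\cS$, finite action sets $\cA_i$,
rewards $R_i(s,a_1,\dots,a_n)\in[-1,1]$, and an initial distribution $\rho$ with
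full support. Put $m:=\sum_i|\cA_i|$. There is a \emph{single controller} $c$: the
transition probabilities $\mathbb{P}(s'\mid s,a_c)$ depend on no other player's
action. They sum over $s'$ to at most $1-\zeta$, where $\zeta>0$, and with the
remaining probability the game ends.

\paragraph{Policies} A stationary policy of player $i$ is a point
$x_i\in\Delta(\cA_i)^{\cS}$, and $\cX$ is the set of profiles
$x=(x_1,\dots,x_n)$. It is a product of simplices, with one \emph{block} $x_{i,s}$
for each player and state. Let $r_i^x(s)$ be the expected reward of $i$ at $s$
under $x$, and let $r_i^x(s,a)$ be the same quantity when $i$ plays $a$ instead.

\paragraph{Value} Let $P^x$ be the transition matrix under $x$, and define
\[
N^x:=\sum_{h\ge0}(P^x)^h=(I-P^x)^{-1},\qquad d^x:=\rho N^x,\qquad v^x:=N^xr_c^x .
\]
The matrix $N^x$ is nonnegative with row sums at most $1/\zeta$. Hence the
visitation measure $d^x\ge\rho$ has mass at most $1/\zeta$, and the controller's
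value function satisfies $|v^x|\le1/\zeta$. Note that $P^x$, $N^x$ and $d^x$ depend
only on $x_c$. The value of player $i$ is $V_i(x):=d^xr_i^x$.

\paragraph{Nash equilibrium} For $x,y\in\cX$, let
\[
\Phi(y,x):=\sum_{i=1}^n\bigl(V_i(y_i,x_{-i})-V_i(x)\bigr),\qquad
\Gap(x):=\max_{y\in\cX}\Phi(y,x).
\]
A profile is an $\epsilon$-NE if no player gains more than $\epsilon$ by deviating.
Since $\Gap(x)$ is the sum of the players' largest gains, each of which is
nonnegative, $\Gap(x)\le\epsilon$ implies that $x$ is an $\epsilon$-NE.

\paragraph{Distribution mismatch} Let $\bar d^x:=\rho\bar N^x$, where $\bar N^x$ is
$N^x$ with every row normalized to sum to one. Thus $d^x\le\bar d^x/\zeta$. The
mismatch coefficient of APFS is
\[
C_\cG:=\max_i\ \max_{x_{-i}}\ \min_{y_i\text{ a best response to }x_{-i}}
\bigl\|\bar d^{(y_i,x_{-i})}/\rho\bigr\|_\infty\ \ge 1 .
\]
For $i\neq c$, the norm does not depend on $y_i$, while $x_{-i}$ ranges over all
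policies of the controller. So $C_\cG$ controls \emph{every} visitation measure:
\begin{equation}
\label{eq:K}
\rho\le d^x\le K\rho\quad\text{for all }x\in\cX,\qquad\text{where }K:=C_\cG/\zeta .
\end{equation}

\section{Convergence Under a Change of Inner Product}
\label{sec:vi}

In this section, $\cX\subseteq\R^k$ may be any finite product of nonempty compact
convex blocks, and $g:\cX\to\R^k$ is a vector field. Starting from any
$x^0=z^1\in\cX$, the optimistic update with learning rate $\eta>0$ is
\begin{equation}
\label{eq:ogd}
\tag{OGD}
x^t:=\Pi\bigl(z^t+\eta g(x^{t-1})\bigr),\qquad
z^{t+1}:=\Pi\bigl(z^t+\eta g(x^t)\bigr),
\end{equation}
where $\Pi$ is the Euclidean projection onto $\cX$.

Call $\sum_bw_b\ip{u_b}{u'_b}$ a \emph{block inner product} if $b$ ranges over the
blocks and all $w_b>0$. Projection onto a product acts separately on the blocks, so
$\Pi$ is the projection for every block inner product. We may therefore choose the
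inner product after the algorithm has run, and we will let it depend on the
comparator.

\begin{property}
\label{prop:minty}
There are a block inner product with norm $\|\cdot\|$, and a block inner product
$\ip{\cdot}{\cdot}_y$ with norm $\|\cdot\|_y$ for each $y\in\cX$, such that
\begin{enumerate}
\item $\|\cdot\|\le\|\cdot\|_y\le\sqrt K\,\|\cdot\|$, and $\cX$ has diameter at most
$D$ in each $\|\cdot\|_y$;
\item $g$ is $L$-Lipschitz with respect to $\|\cdot\|$; and
\item for all $T$ and $x^1,\dots,x^T\in\cX$, some $y\in\cX$ satisfies
$\sum_{t=1}^T\ip{g(x^t)}{y-x^t}_y\ge0$.
\end{enumerate}
\end{property}

The last item is the average generalized Minty property of APFS, with one of their two
weight functions absorbed into $g$ and the other into the inner product.

\begin{theorem}
\label{thm:vi}
Suppose that Property~\ref{prop:minty} holds and $\eta\le1/(4L\sqrt K)$. Then the
iterates of~\eqref{eq:ogd} satisfy, for all $y^1,\dots,y^T\in\cX$,
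\[
\frac1T\sum_{t=1}^T\ip{g(x^t)}{y^t-x^t}_{y^t}\le\frac{D^2\sqrt{8K}}{\eta\sqrt T}.
\]
\end{theorem}

\paragraph{Proof sketch} We write the classical one-step inequality for the
optimistic update in the inner product of $y^t$, and sum over $t$. For a constant
comparator the sum telescopes, which bounds $\sum_t\|z^{t+1}-z^t\|^2$. For arbitrary
comparators, the same sum is at most a multiple of $\sum_t\|z^{t+1}-z^t\|$. The
details are in Appendix~\ref{app:vi}.

\section{Optimistic Policy Gradient in Single-Controller Games}
\label{sec:games}

We return to Markov games. The hypothesis is Assumption~4.2 of APFS. As they note,
it holds in two-player zero-sum games by the minimax theorem of~\citet{Shapley53}.

\begin{assumption}
\label{ass:regret}
For all $T$ and $x^1,\dots,x^T\in\cX$, some $y\in\cX$ satisfies
$\sum_{t=1}^T\Phi(y,x^t)\ge0$.
\end{assumption}

Set $w^x_{c,s}:=d^x(s)$, and $w^x_{i,s}:=1$ for $i\ne c$. The algorithm of APFS,
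which we call \emph{optimistic policy gradient}, is~\eqref{eq:ogd} for the field with
blocks $\nabla_{x_{i,s}}V_i(x)/w^x_{i,s}$. We analyze instead the explicit field
\[
g_{i,s}(x)[a]:=
\begin{cases}
r_c^x(s,a)+\sum_{s'}\mathbb{P}(s'\mid s,a)\,v^x(s')&\text{if }i=c,\\[2pt]
d^x(s)\,r_i^x(s,a)&\text{if }i\ne c,
\end{cases}
\]
in the geometry given by
\[
\ip{u}{u'}_y:=\sum_{i,s}w^y_{i,s}\ip{u_{i,s}}{u'_{i,s}},\qquad
\|u\|^2:=\sum_s\rho(s)\|u_{c,s}\|_2^2+\sum_{i\neq c}\sum_s\|u_{i,s}\|_2^2 .
\]

Our first lemma is the performance difference lemma of~\citet{Kakade02}, read as an
inner product. The single controller is essential here, since it makes the weights
depend on $y$ alone.

\begin{lemma}
\label{lem:identity}
For all $x,y\in\cX$, we have $\Phi(y,x)=\ip{g(x)}{y-x}_y$. Moreover, optimistic
policy gradient has the same iterates as~\eqref{eq:ogd} for the field $g$.
\end{lemma}

\begin{lemma}
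\label{lem:lip}
The field $g$ is $L$-Lipschitz with respect to $\|\cdot\|$, where $L:=2mK/\zeta^2$.
\end{lemma}

Taking each $y^t$ in Theorem~\ref{thm:vi} to be a profile of best responses now gives
the main result.

\begin{theorem}
\label{thm:main}
Let $\cG$ be a single-controller Markov game satisfying
Assumption~\ref{ass:regret}. From any initial profile, optimistic policy gradient with
$\eta\le\eta_0:=\zeta^{7/2}/(8mC_\cG^{3/2})$ satisfies
\[
\frac1T\sum_{t=1}^T\Gap(x^t)\le
\frac{2(n|\cS|+1/\zeta)\sqrt{8C_\cG/\zeta}}{\eta\sqrt T}.
\]
In particular, for $\eta=\eta_0$, one of $x^1,\dots,x^T$ is a stationary
$\epsilon$-NE as soon as
\[
T\ge\frac{2^{11}\,m^2\,C_\cG^4\,(n|\cS|+1/\zeta)^2}{\zeta^8\,\epsilon^2}.
\]
\end{theorem}

A good iterate can be recognized from the gradients alone
(Remark~\ref{rem:select}).

\paragraph{Equilibrium collapse} A stationary correlated policy
$\mu\in\Delta(\prod_i\cA_i)^\cS$ is an \emph{$\epsilon$-average coarse correlated
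equilibrium} if the players' largest gains from deviating sum to at most $\epsilon$.
A game exhibits \emph{equilibrium collapse} with constant $C$ if the marginals of every
such $\mu$ form a $C\epsilon$-NE. Propositions~4.3 and~4.5 of APFS derive
Assumption~\ref{ass:regret} for zero-sum polymatrix games and for games with collapse.
Both proofs treat an average of product policies as one stationary correlated policy.
Values are not linear in the policy, however, and this step cannot be repaired.

\begin{proposition}
\label{prop:collapse}
Consider three-player zero-sum polymatrix games with a single controller, uniform
$\rho$, $\zeta\ge1/2$, and equilibrium collapse with constant $1$.
\begin{enumerate}
\item Some game in this class violates Assumption~\ref{ass:regret}.
\item For some constant $\epsilon_0>0$, finding a stationary $(\epsilon_0/|\cS|)$-NE in
this class is $\PPAD$-hard.
\end{enumerate}
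\end{proposition}

In these games $C_\cG\le|\cS|$, and gradients are computable in polynomial time, so
the second item does apply to the informal theorem of APFS. The proof is in
Appendix~\ref{app:collapse}.

\section{Further Related Work}
\label{sec:related}

The update~\eqref{eq:ogd} and its one-step inequality go back to~\citet{Popov80},
and in online learning to~\citet{Chiang12} and~\citet{Rakhlin13}.
\citet{Syrgkanis15} turned the inequality into a regret bound for games.
\citet{Anagnostides22} showed that a nonnegative sum of regrets then bounds the
squared movement of the iterates, which is our first use of the inequality. Versions
with a changing comparator appear in work on time-varying
games~\citep{Zhang22,Anagnostides23}. In our second use, the inner product changes
along with the comparator.

Weighted regrets were used in Markov games by~\citet{Erez23}, and Minty conditions
with fixed weights for the players arise in harmonic
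games~\citep{Legacci24,Lazarsfeld26}. Bounding transition operators in a weighted
$L^2$ norm, as we do for Lemma~\ref{lem:lip}, is familiar from approximate dynamic
programming~\citep{Munos07}. We know of no proof of Theorem~\ref{thm:main} other than
that of APFS, which is the closest work to ours.

Equilibrium collapse in polymatrix Markov games is due to~\citet{Kalogiannis23}
and~\citet{Park23}. The latter also prove hardness for stationary equilibria when
more than one player controls the transitions. \citet{Farina26} prove hardness of
stationary coarse correlated equilibria in general-sum single-controller games. Our
reduction is a zero-sum variant of their construction, in which one player copies the
controller's action and thereby sets the controller's reward. As in~\citet{Park23}, a
third player balances the payoffs.

\section{Conclusions and Future Work}
\label{sec:conclusion}

Once the visitation weights are placed in the inner product, the convergence of
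optimistic policy gradient with a single controller follows from one identity, one
Lipschitz estimate, and one inequality used twice. Two questions remain. Can the
dependence on $C_\cG$ be removed? And which zero-sum polymatrix games satisfy
Assumption~\ref{ass:regret}, given that some do not?

\begin{thebibliography}{99}
\small

\bibitem[Anagnostides et~al.(2022)]{Anagnostides22}
I.~Anagnostides, I.~Panageas, G.~Farina, and T.~Sandholm.
On last-iterate convergence beyond zero-sum games. \emph{ICML}, 2022.

\bibitem[Anagnostides et~al.(2023)]{Anagnostides23}
I.~Anagnostides, I.~Panageas, G.~Farina, and T.~Sandholm.
On the convergence of no-regret learning dynamics in time-varying games.
\emph{NeurIPS}, 2023.

\bibitem[Anagnostides et~al.(2024)]{APFS24}
I.~Anagnostides, I.~Panageas, G.~Farina, and T.~Sandholm.
Optimistic policy gradient in multi-player Markov games with a single controller:
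Convergence beyond the Minty property. \emph{AAAI}, 2024. arXiv:2312.12067.

\bibitem[Chiang et~al.(2012)]{Chiang12}
C.-K. Chiang, T.~Yang, C.-J. Lee, M.~Mahdavi, C.-J. Lu, R.~Jin, and S.~Zhu.
Online optimization with gradual variations. \emph{COLT}, 2012.

\bibitem[Daskalakis et~al.(2020)]{Daskalakis20}
C.~Daskalakis, D.~Foster, and N.~Golowich.
Independent policy gradient methods for competitive reinforcement learning.
\emph{NeurIPS}, 2020.

\bibitem[Daskalakis et~al.(2023)]{Daskalakis23}
C.~Daskalakis, N.~Golowich, and K.~Zhang.
The complexity of Markov equilibrium in stochastic games. \emph{COLT}, 2023.

\bibitem[Deligkas et~al.(2024)]{Deligkas24}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 2024.

\bibitem[Erez et~al.(2023)]{Erez23}
L.~Erez, T.~Lancewicki, U.~Sherman, T.~Koren, and Y.~Mansour.
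Regret minimization and convergence to equilibria in general-sum Markov games.
\emph{ICML}, 2023.

\bibitem[Farina et~al.(2026)]{Farina26}
G.~Farina, A.~Kontogiannis, I.~Panageas, and V.~Pollatos.
The complexity of computing coarse correlated equilibria in Markov games with a single
controller. arXiv:2607.10897, 2026.

\bibitem[Jin et~al.(2023)]{Jin23}
Y.~Jin, V.~Muthukumar, and A.~Sidford.
The complexity of infinite-horizon general-sum stochastic games. \emph{ITCS}, 2023.

\bibitem[Kakade and Langford(2002)]{Kakade02}
S.~Kakade and J.~Langford.
Approximately optimal approximate reinforcement learning. \emph{ICML}, 2002.

\bibitem[Kalogiannis and Panageas(2023)]{Kalogiannis23}
F.~Kalogiannis and I.~Panageas.
Zero-sum polymatrix Markov games: Equilibrium collapse and efficient computation of
Nash equilibria. \emph{NeurIPS}, 2023.

\bibitem[Lazarsfeld et~al.(2026)]{Lazarsfeld26}
J.~Lazarsfeld, A.~Barakat, J.~Abernethy, V.~Muthukumar, G.~Piliouras, A.~Wibisono, and
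J.~Ziani. Linear last-iterate convergence rates for optimistic learning in harmonic
games. arXiv:2610.18560, 2026.

\bibitem[Legacci et~al.(2024)]{Legacci24}
D.~Legacci, P.~Mertikopoulos, C.~Papadimitriou, G.~Piliouras, and B.~Pradelski.
No-regret learning in harmonic games: Extrapolation in the face of conflicting
interests. \emph{NeurIPS}, 2024.

\bibitem[Munos(2007)]{Munos07}
R.~Munos. Performance bounds in $L_p$-norm for approximate value iteration.
\emph{SIAM Journal on Control and Optimization}, 2007.

\bibitem[Papadimitriou and Peng(2021)]{Papadimitriou21}
C.~Papadimitriou and B.~Peng. Public goods games in directed networks.
\emph{EC}, 2021.

\bibitem[Park et~al.(2023)]{Park23}
C.~Park, K.~Zhang, and A.~Ozdaglar.
Multi-player zero-sum Markov games with networked separable interactions.
\emph{NeurIPS}, 2023.

\bibitem[Popov(1980)]{Popov80}
L.~D. Popov. A modification of the Arrow--Hurwicz method for search of saddle points.
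\emph{Mathematical Notes}, 1980.

\bibitem[Rakhlin and Sridharan(2013)]{Rakhlin13}
A.~Rakhlin and K.~Sridharan.
Optimization, learning, and games with predictable sequences. \emph{NeurIPS}, 2013.

\bibitem[Shapley(1953)]{Shapley53}
L.~S. Shapley. Stochastic games.
\emph{Proceedings of the National Academy of Sciences}, 1953.

\bibitem[Syrgkanis et~al.(2015)]{Syrgkanis15}
V.~Syrgkanis, A.~Agarwal, H.~Luo, and R.~Schapire.
Fast convergence of regularized learning in games. \emph{NeurIPS}, 2015.

\bibitem[Zhang et~al.(2022)]{Zhang22}
M.~Zhang, P.~Zhao, H.~Luo, and Z.-H. Zhou.
No-regret learning in time-varying zero-sum games. \emph{ICML}, 2022.

\end{thebibliography}

\appendix

\section{Omitted Proofs}
\label{app:proofs}

This appendix contains the entire proof of Theorem~\ref{thm:main}.

\subsection{Proofs from Section~\ref{sec:vi}}
\label{app:vi}

\begin{proof}[Proof of Theorem~\ref{thm:vi}]
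Write $g^t:=g(x^t)$, $\alpha_t:=\|x^t-z^t\|$ and $\beta_t:=\|z^{t+1}-x^t\|$, so that
$\beta_0=0$. Fix $y\in\cX$. If $p=\Pi(z+u)$ and $q\in\cX$, then
$\ip{z+u-p}{q-p}_y\le0$, which rearranges to
\[
2\ip{u}{q-p}_y\le\|q-z\|_y^2-\|q-p\|_y^2-\|p-z\|_y^2 .
\]
Apply this to the two steps of~\eqref{eq:ogd}, with $(p,q)=(z^{t+1},y)$ and
$(p,q)=(x^t,z^{t+1})$, and add. With
$\Delta_t(y):=\|y-z^t\|_y^2-\|y-z^{t+1}\|_y^2$, we get
\[
2\eta\ip{g^t}{y-x^t}_y\le\Delta_t(y)-\|x^t-z^t\|_y^2-\|z^{t+1}-x^t\|_y^2
+2\eta\ip{g^t-g^{t-1}}{z^{t+1}-x^t}_y .
\]
The last term is at most $2\eta^2\|g^t-g^{t-1}\|_y^2+\frac12\|z^{t+1}-x^t\|_y^2$, and
\[
2\eta^2\|g^t-g^{t-1}\|_y^2\le2\eta^2KL^2(\alpha_t+\beta_{t-1})^2
\le\tfrac14(\alpha_t^2+\beta_{t-1}^2).
\]
Since $\|\cdot\|_y\ge\|\cdot\|$, it follows that
\[
2\eta\ip{g^t}{y-x^t}_y\le\Delta_t(y)-\tfrac34\alpha_t^2-\tfrac12\beta_t^2
+\tfrac14\beta_{t-1}^2 .
\]
Take $y=y^t$, sum over $t$, and use
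$\|z^{t+1}-z^t\|^2\le2(\alpha_t^2+\beta_t^2)$. For all $y^1,\dots,y^T\in\cX$,
\begin{equation}
\label{eq:key}
2\eta\sum_{t=1}^T\ip{g^t}{y^t-x^t}_{y^t}+\frac18\sum_{t=1}^T\|z^{t+1}-z^t\|^2
\le\sum_{t=1}^T\Delta_t(y^t).
\end{equation}

First let every $y^t$ be the point $y$ from item~3 of Property~\ref{prop:minty}. The
first sum in~\eqref{eq:key} is then nonnegative, and the right side telescopes to at
most $D^2$. Hence $\sum_t\|z^{t+1}-z^t\|^2\le8D^2$.

Now let the $y^t$ be arbitrary. Factoring the difference of squares gives
$\Delta_t(y)\le2D\|z^{t+1}-z^t\|_y\le2D\sqrt K\|z^{t+1}-z^t\|$. By the Cauchy--Schwarz
inequality, the right side of~\eqref{eq:key} is at most
$2D\sqrt K\sqrt{8D^2T}$. Dividing by $2\eta T$ proves the claim.
\end{proof}

\subsection{Proofs from Section~\ref{sec:games}}
\label{app:games}

Both lemmas start from the following identity, which is checked by multiplying by
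$I-P^y$ and using $v^x=r_c^x+P^xv^x$:
\begin{equation}
\label{eq:res}
v^y-v^x=N^y\bigl[(r_c^y-r_c^x)+(P^y-P^x)v^x\bigr].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
We show that, for every player $i$,
\begin{equation}
\label{eq:player}
V_i(y_i,x_{-i})-V_i(x)=\sum_sw^y_{i,s}\ip{g_{i,s}(x)}{y_{i,s}-x_{i,s}} .
\end{equation}
For $i\ne c$, this holds because the deviation does not change $d^x$. For $i=c$,
apply~\eqref{eq:res} to the profile $(y_c,x_{-c})$. Entry $s$ of the bracket is
$\ip{g_{c,s}(x)}{y_{c,s}-x_{c,s}}$, and multiplying on the left by $\rho$
gives~\eqref{eq:player}. Summing over $i$ proves the first claim.

Letting $y\to x$ along segments in~\eqref{eq:player} shows that
$\nabla_{x_{i,s}}V_i(x)/w^x_{i,s}$ and $g_{i,s}(x)$ agree on all directions parallel to
the simplex. They thus differ by a multiple of the all-ones vector, which does not
affect the projection onto the simplex.
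\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Fix $x,y\in\cX$. Let $\delta(s):=\sum_i\|y_{i,s}-x_{i,s}\|_1$, and write
$\|f\|_\rho^2:=\sum_s\rho(s)f(s)^2$. By Cauchy--Schwarz,
$\|\delta\|_\rho\le\sqrt m\,\|y-x\|$. Passing from $x$ to $y$ changes each expected
reward at $s$ by at most $\delta(s)$, and changes row $s$ of the transition matrix by
at most $(1-\zeta)\delta(s)$ in $\ell_1$. For each of the $m$ pairs $(i,a)$ with
$a\in\cA_i$, we bound the function $f(s):=g_{i,s}(y)[a]-g_{i,s}(x)[a]$.

\emph{The controller.} The bracket in~\eqref{eq:res} has absolute value at most
$\delta+(1-\zeta)\delta/\zeta=\delta/\zeta$. So $|f|\le\delta+M\delta/\zeta$, where
$M:=P^aN^y$ and the superscript $a$ denotes the policy that always plays $a$. The
matrix $M$ is nonnegative with row sums at most $1/\zeta$, so
$(M\delta)^2\le M(\delta^2)/\zeta$ by Cauchy--Schwarz. Also
$\rho M\le d^aN^y\le Kd^y\le K^2\rho$ by~\eqref{eq:K}. Therefore
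$\|M\delta\|_\rho^2\le K^2\|\delta\|_\rho^2/\zeta$, and
$\|f\|_\rho\le(2K/\zeta^2)\|\delta\|_\rho$.

\emph{The other players.} Since $d^y-d^x=d^y(P^y-P^x)N^x$, we have
$\|d^y-d^x\|_1\le d^y\delta/\zeta$. By~\eqref{eq:K},
\[
\|f\|_2\le\|f\|_1\le d^y\delta+\|d^y-d^x\|_1\le(2K/\zeta)\,\rho\delta
\le(2K/\zeta^2)\|\delta\|_\rho .
\]

Summing the squares of these $m$ bounds gives
$\|g(y)-g(x)\|\le\sqrt m\,(2K/\zeta^2)\|\delta\|_\rho\le L\|y-x\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check Property~\ref{prop:minty}. The norm comparison is~\eqref{eq:K}. Each simplex
has squared diameter at most $2$, and $\sum_{i,s}w^y_{i,s}\le n|\cS|+1/\zeta$, so we
may take $D^2=2(n|\cS|+1/\zeta)$. Item~2 is Lemma~\ref{lem:lip}, and by
Lemma~\ref{lem:identity}, item~3 is Assumption~\ref{ass:regret}. Finally,
$\eta_0=1/(4L\sqrt K)$. Apply Theorem~\ref{thm:vi} with $y^t$ a maximizer of
$\Phi(\cdot,x^t)$. By Lemma~\ref{lem:identity}, its left side is
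$\frac1T\sum_t\Gap(x^t)$.
\end{proof}

\begin{remark}[Selecting an iterate]
\label{rem:select}
The gradients determine
$\Gamma(x):=\sum_i\max_{y_i}\ip{\nabla_{x_i}V_i(x)}{y_i-x_i}=\max_y\ip{g(x)}{y-x}_x$.
Each block contributes a nonnegative amount to this maximum, and all ratios
$w^y_{i,s}/w^x_{i,s}$ lie in $[1/K,K]$. Hence $\Gamma/K\le\Gap\le K\Gamma$. If
Theorem~\ref{thm:main} is applied with accuracy $\epsilon/K^2$, the iterate with the
smallest $\Gamma$ is therefore an $\epsilon$-NE.
\end{remark}

\begin{remark}[One player]
\label{rem:one}
We used $n\ge2$ only to obtain~\eqref{eq:K}. If $n=1$, the iterates do not depend on
$\rho$, and a single policy is optimal from every state. We may then run the proof with
$\rho$ uniform, $K=|\cS|/\zeta$, and that policy as the fixed comparator. The gap for
any other initial distribution is at most $|\cS|$ times larger, so the iteration bound
is again polynomial.
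\end{remark}

\section{Equilibrium Collapse Is Not Enough}
\label{app:collapse}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
In both constructions, $\rho$ is uniform, player~1 is the controller and chooses $a$,
player~2 chooses $b$, and player~3 has a single action. The rewards sum to zero, and at
each state $R_3$ is a function of $a$ plus a function of $b$. Any such game is
polymatrix. Let $\mu$ be a stationary correlated policy with marginals $x$. Each player's
best-response value is the same against $\mu$ as against $x$, and the values sum to zero
under both. So the largest gains against $\mu$ sum to $\Gap(x)$, and collapse holds with
constant~$1$.

\emph{Item 1.} There are two states $s_0,s_1$, with $a\in\{0,1\}$ and $b\in\{-1,1\}$.
Playing $a=1$ at $s_0$ leads to $s_1$ with probability $1/2$, and in all other cases the
game ends. The only nonzero rewards are $R_1=-R_3=b$ at $s_1$. If $q$ is the probability
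of $a=1$ at $s_0$ and $\bar b$ is the mean of $b$ at $s_1$, then $V_1=(1/2+q/4)\bar b$.
Let $x^1$ and $x^2$ have $(q,\bar b)=(1,1)$ and $(0,-1)$, respectively. Player~1 earns
$1/4$ in total, while every fixed deviation earns $0$. The other players' deviations
gain nothing. Thus $\Phi(y,x^1)+\Phi(y,x^2)=-1/4$ for every $y$.

\emph{Item 2.} We reduce from threshold games~\citep{Papadimitriou21}. The input is a
directed graph on $\cS$ in which each vertex $s$ has a set $I(s)$ of at most two
in-neighbors. The task is to find $p\in[0,1]^\cS$ such that, with
$\sigma_s:=\sum_{u\in I(s)}p_u$,
\[
\sigma_s>\tfrac12+\tfrac18\ \Longrightarrow\ p_s\le\tfrac18,\qquad
\sigma_s<\tfrac12-\tfrac18\ \Longrightarrow\ p_s\ge\tfrac78 .
\]
This problem is $\PPAD$-hard~\citep[Theorem~4.23]{Deligkas24}.

Let $\gamma:=1/128$ and $a,b\in\{0,1\}$. At state $s$, action $a=0$ leads to each
$u\in I(s)$ with probability $\gamma$, and in all other cases the game ends. The rewards
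are
\[
R_2:=\gamma^2\,\mathbf 1[a=b],\qquad R_3:=-b/2-\gamma a/4,\qquad R_1:=-R_2-R_3 .
\]
Let $x$ be an $\epsilon$-NE for $\epsilon:=\gamma^2/(16|\cS|)$. Write $q_s$ and $p_s$
for the probabilities of $a=1$ and $b=1$ at $s$. We have
$|v^x|\le(1/2+\gamma/4)/(1-2\gamma)\le1$, so $v^x=r_1^x+P^xv^x$ gives
$|v^x(u)-p_u/2|\le\gamma/4+\gamma^2+2\gamma\le3\gamma$. Consequently,
\[
\Bigl|g_{1,s}(x)[0]-g_{1,s}(x)[1]-\tfrac\gamma2\bigl(\sigma_s-\tfrac12\bigr)\Bigr|
\le7\gamma^2 .
\]
Suppose that $\sigma_s>5/8$. Then
$g_{1,s}(x)[0]-g_{1,s}(x)[1]\ge\gamma/16-7\gamma^2=\gamma^2$.
By~\eqref{eq:player}, player~1 gains at least $q_s\gamma^2/|\cS|$ by switching to $a=0$
at $s$, so $q_s\le1/16$. Player~2 gains at least $p_s\gamma^2(1-2q_s)/|\cS|$ by
switching to $b=0$ at $s$, so $p_s\le1/14$. The case $\sigma_s<3/8$ is symmetric and
gives $p_s\ge13/14$. Hence $p$ solves the threshold game.
\end{proof}

\end{document}
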